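\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\Sph}{{\mathbb S^{n-1}}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\title{Estimates on translations in fractional Sobolev spaces\\ by a point reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of the estimate
$\|u(\cdot+y)-u\|_{L^p(\Rn)}\le C[u]_{W^{s,p}(\Rn)}|y|^s$
of del Teso, G\'omez-Castro and V\'azquez, in which the Gagliardo seminorm is normalised and $C$ is independent of $s\in[0,1]$ and $p\in[1,\infty]$. A point reflection compares the superlevel sets of $h\mapsto\|u(\cdot+h)-u\|_{L^p(\Rn)}$ with half-spaces, and one integration over the levels finishes the proof. The argument divides the original value of $C$ by $n+1$. For $s\in(0,1)$ and $p<\infty$ it gives the best constant up to a factor $2\pi$, and we deduce that the dependence on the dimension cannot be removed.
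\end{abstract}

\section{Introduction and main results}\label{sec:intro}

The gradient of a function $u\in W^{1,p}(\Rn)$ controls its translations:
\begin{equation}\label{eq:classical}
\|u(\cdot+y)-u\|_{L^p(\Rn)}\le\|\nabla u\|_{L^p(\Rn)}|y|.
\end{equation}
Del Teso, G\'omez-Castro and V\'azquez \cite{dTGCV} extended this inequality to fractional Sobolev spaces with a constant that depends only on the dimension. They applied it to compact embeddings, mollification and finite differences. Our purpose is to derive their theorem directly from the triangle inequality.

\medskip

We keep their definitions. When $s\in(0,1)$ and $p\in[1,\infty)$, the normalised Gagliardo seminorm is
\[
[u]_{W^{s,p}(\Rn)}=\left(s(1-s)\int_\Rn\int_\Rn\frac{|u(x)-u(z)|^p}{|x-z|^{n+sp}}\diff x\diff z\right)^{\frac1p}.
\]
When $s\in(0,1)$ and $p=\infty$, it is the essential supremum of $|u(x)-u(z)|/|x-z|^s$. For all $p$ one sets $[u]_{W^{0,p}(\Rn)}=\|u\|_{L^p(\Rn)}$ and $[u]_{W^{1,p}(\Rn)}=\|\nabla u\|_{L^p(\Rn)}$. The space $W^{s,p}(\Rn)$ consists of the functions in $L^p(\Rn)$ whose seminorm is finite.

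\begin{theorem}\label{thm:main}
Let $n\ge1$, $s\in[0,1]$ and $p\in[1,\infty]$. For all $u\in W^{s,p}(\Rn)$ and $y\in\Rn$,
\begin{equation}\label{eq:main}
\|u(\cdot+y)-u\|_{L^p(\Rn)}\le C\,[u]_{W^{s,p}(\Rn)}|y|^s
\end{equation}
with $C=C_n:=4n\,e^{\frac1{en\omega_n}}$. If $s\in(0,1)$ and $p<\infty$, one may also take
\begin{equation}\label{eq:fine}
C=2\left(\frac pA\right)^{\frac1p},\qquad\text{where}\quad A:=\frac12\int_\Sph|\theta_1|^{sp}\diff\theta .
\end{equation}
\end{theorem}

With $(n+1)C_n$ in place of $C_n$, the first assertion is \cite[Theorem 1.1]{dTGCV}. The proof given there uses $K$-interpolation and an identity from Milman \cite{Milman}. It relies on the comparison between the interpolation and Gagliardo seminorms in Brasco--Salort \cite[Proposition 4.5]{BS}, and it is completed by density and a limit $p\to1$.

Direct proofs are known for the weaker estimate with an additional factor $s^{-1/p}$ on the right. For $p=1$, Ambrosio--De Philippis--Martinazzi \cite[Proposition 4]{ADM} mollify $u$, estimate the error and the gradient of the mollification, and apply a Hardy inequality. For $p>1$, see Brasco--Lindgren--Parini \cite[Lemma A.1]{BLP}. The most elementary earlier proof we know, and the closest to ours, is that of Fern\'andez Bonder--Salort \cite[Lemma 2.1]{FBS}. They prove a doubling inequality for spherical means of the increments, sum it over dyadic annuli, and then average the triangle inequality over a ball that is invariant under $h\mapsto y-h$. The arguments of \cite{ADM,FBS} use only increments $h$ with $|h|\le|y|$, so a further estimate at large scales is needed to make them uniform as $s\to0$.

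\medskip

Our proof treats all scales together. It consists of one comparison of sets, \eqref{eq:key} below, and the layer-cake formula. It needs no interpolation or mollification, no averages over balls or spheres, and no sum over annuli. Its classical ingredients are credited in Section~\ref{sec:related}.

\medskip

As in \cite{dTGCV}, the estimate passes to the remainder of the Taylor polynomial
$P_ku(x,y)=\sum_{|\alpha|\le k}D^\alpha u(x)y^\alpha/\alpha!$.
This gives \cite[Theorem 1.2]{dTGCV} in the following explicit form.

\begin{theorem}\label{thm:taylor}
Let $k\ge0$ be an integer, $s\in[0,1]$ and $p\in[1,\infty]$. If $u\in W^{k,p}(\Rn)$ and its derivatives of order $k$ belong to $W^{s,p}(\Rn)$, then for all $y\in\Rn$
\[
\|u(\cdot+y)-P_ku(\cdot,y)\|_{L^p(\Rn)}\le\frac{n^{k/2}}{k!}\,C_n\max_{|\alpha|=k}[D^\alpha u]_{W^{s,p}(\Rn)}\,|y|^{k+s}.
\]
\end{theorem}

\medskip

\noindent{\bf Notation.} The unit ball of $\Rn$ has volume $\omega_n$. The surface measure $\diff\theta$ on $\Sph$ has total mass $n\omega_n$, and for $n=1$ it is the counting measure on $\{-1,1\}$. We write $h_1=h\cdot e_1$ for the first coordinate of $h$, and $\alpha$ denotes a multi-index.

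\medskip

\noindent{\bf Structure of the paper.} The two subsections below explain the normalisation and the origin of the method. Section~\ref{sec:app} applies Theorem~\ref{thm:main} to a question raised in \cite{dTGCV}. Both theorems are proved in Section~\ref{sec:proof}, which can be read at once. Section~\ref{sec:comments} lists some extensions.

\subsection{Comments on the factor $s(1-s)$}

For $p<\infty$ and $u\in C_c^\infty(\Rn)$, the normalised seminorm tends to a positive multiple of $\|\nabla u\|_{L^p(\Rn)}$ as $s\to1^-$ (Bourgain--Brezis--Mironescu \cite{BBM}) and of $\|u\|_{L^p(\Rn)}$ as $s\to0^+$ (Maz'ya--Shaposhnikova \cite{MS}). The double integral thus blows up at both ends, and a proof of Theorem~\ref{thm:main} has to capture both rates. In our proof, $1/s$ comes from the measure of a half-space for the weight $|h|^{-n-sp}$, and $1/(1-s)$ comes from the integration over the levels.

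\subsection{Related known results on subadditive functions}\label{sec:related}

If $\varphi$ is subadditive, then one of $\varphi(h)$ and $\varphi(z-h)$ is at least $\varphi(z)/2$. This observation is the basis of the classical proof that measurable subadditive functions are locally bounded; see Hille--Phillips \cite[Chapter VII]{HP}. Integral inequalities for subadditive functions on $\Rn$ were studied by Gosselin \cite{Gosselin}. Cutting an increment into equal parts in order to handle $s\to1^-$ is also a known device \cite{BBM,FBS}. Exchanging the two points of a pair in favour of the one nearer to the origin is the idea of polarisation; see Brock--Solynin \cite{BrockSolynin}. Our contribution is to combine these ideas in the comparison \eqref{eq:key} with a half-space, which we have not seen elsewhere. For related inequalities that are stable at both ends, proved by separating short and long increments, see Foghem \cite{Foghem}.

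\section{Application: the size of the best constant}\label{sec:app}

In \cite[Section 4, item 7]{dTGCV} it is asked whether the constant can be made independent of $n$ for $s\in(0,1)$, and what its optimal value is. We answer the first question in the negative, and the second up to a universal factor.

\begin{theorem}\label{thm:best}
Let $s\in(0,1)$ and $p\in[1,\infty)$, and let $C_*=C_*(n,s,p)$ be the smallest constant in \eqref{eq:main}. Then
\[
\frac1\pi\left(\frac pA\right)^{\frac1p}\le C_*\le2\left(\frac pA\right)^{\frac1p}.
\]
In particular, $C_*\to\infty$ as $n\to\infty$ for each fixed $s$ and $p$.
\end{theorem}

\begin{proof}
The upper bound is \eqref{eq:fine}. For the lower bound we may use complex-valued functions. Indeed, applying the $p$-th power of \eqref{eq:main} to $\operatorname{Re}(e^{i\tau}u)$ and integrating over $\tau\in(0,2\pi)$ extends \eqref{eq:main} to them with the same constant.

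Take $\chi\in C_c^\infty(\Rn)$ with $\|\chi\|_{L^p(\Rn)}=1$, and put $\chi_R(x)=R^{-n/p}\chi(x/R)$ and $u_R(x)=e^{i\pi x_1}\chi_R(x)$. Then
\[
e^{-i\pi x_1}\big(u_R(x+h)-u_R(x)\big)=(e^{i\pi h_1}-1)\chi_R(x+h)+\big(\chi_R(x+h)-\chi_R(x)\big).
\]
Choosing $h=e_1$ shows that $\|u_R(\cdot+e_1)-u_R\|_{L^p(\Rn)}\to2$ as $R\to\infty$. Next, $|e^{i\pi h_1}-1|\le\pi\min\{1,|h_1|\}$, and polar coordinates give
\[
\int_\Rn\frac{\min\{1,|h_1|\}^p}{|h|^{n+sp}}\diff h=2A\int_0^\infty\frac{\min\{1,r\}^p}{r^{1+sp}}\diff r=\frac{2A}{p\,s(1-s)}.
\]
By Minkowski's inequality and scaling, $[u_R]_{W^{s,p}(\Rn)}\le\pi(2A/p)^{1/p}+R^{-s}[\chi]_{W^{s,p}(\Rn)}$. Letting $R\to\infty$ in \eqref{eq:main} with $y=e_1$, we obtain $2\le2\pi C_*(A/p)^{1/p}$. The last assertion follows from $A\le n\omega_n/2\to0$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
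Put $\varphi(h)=\|u(\cdot+h)-u\|_{L^p(\Rn)}$. The triangle inequality and the translation invariance of the norm give
\begin{equation}\label{eq:sub}
\varphi(a+b)\le\varphi(a)+\varphi(b)\qquad\text{for all }a,b\in\Rn .
\end{equation}
We may assume that $\varphi(y)>0$, so that $y\ne0$.

\medskip

\noindent\textbf{Case 1: $s\in(0,1)$ and $p<\infty$.}
The function $\varphi$ is continuous, and
\[
[u]_{W^{s,p}(\Rn)}^p=s(1-s)\int_\Rn\varphi^p\diff\mu,\qquad\text{where}\quad\diff\mu=|h|^{-n-sp}\diff h .
\]
For $t\in(0,1)$ we compare a superlevel set with a half-space:
\[
E_t=\{h:2\varphi(h)\ge t\varphi(y)\},\qquad H_t=\{h:h\cdot y>t|y|^2\}.
\]
Choose an integer $m\ge1$ with $t\le1/m\le2t$, and consider the point reflection $h\mapsto h'=y/m-h$. By \eqref{eq:sub},
\[
t\varphi(y)\le\varphi(y)/m\le\varphi(y/m)\le\varphi(h)+\varphi(h'),
\]
so $h\notin E_t$ implies $h'\in E_t$. If $h\in H_t$, then $h'\cdot y\le2t|y|^2-h\cdot y<t|y|^2$. Hence $h'\notin H_t$, and also $|h|^2-|h'|^2=(h-h')\cdot y/m>0$.

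The reflection therefore maps $H_t\setminus E_t$ into $E_t\setminus H_t$ and brings each of these points nearer to the origin, where the density of $\mu$ is larger. As it preserves Lebesgue measure, $\mu(E_t\setminus H_t)\ge\mu(H_t\setminus E_t)$. Adding $\mu(E_t\cap H_t)$, and using polar coordinates with first axis along $y$, we get
\begin{equation}\label{eq:key}
\mu(E_t)\ge\mu(H_t)=\int_{\Sph\cap\{\theta_1>0\}}\int_{t|y|/\theta_1}^\infty\frac{\diff r}{r^{1+sp}}\diff\theta=\frac{A}{sp\,(t|y|)^{sp}} .
\end{equation}
The layer-cake formula, restricted to the levels $t\varphi(y)$ with $0<t<1$, now yields
\[
\int_\Rn(2\varphi)^p\diff\mu\ge\varphi(y)^p\int_0^1pt^{p-1}\mu(E_t)\diff t\ge\frac{A}{p\,s(1-s)}\,\frac{\varphi(y)^p}{|y|^{sp}} .
\]
This is \eqref{eq:main} with the constant \eqref{eq:fine}.

To bound that constant, note that $|\theta_1|^{sp}\ge(\theta_1^2)^p$ and that $\theta_1^2$ has mean $1/n$ on $\Sph$. Jensen's inequality gives $A\ge n\omega_n/(2n^p)$. Since $x\le e^{x/e}$ for $x>0$,
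\[
2\left(\frac pA\right)^{\frac1p}\le4n\left(\frac p{n\omega_n}\right)^{\frac1p}\le4n\,e^{\frac1{en\omega_n}}=C_n .
\]

\medskip

\noindent\textbf{Case 2: $s\in\{0,1\}$ or $p=\infty$.}
These cases are classical and hold with $C=2\le C_n$. For $s=0$ we have $\varphi(y)\le2\|u\|_{L^p(\Rn)}$. For $s=1$ the claim is \eqref{eq:classical}, which follows by taking norms in the identity $u(x+y)-u(x)=\int_0^1\nabla u(x+ty)\cdot y\diff t$, valid for a.e.\ $x$. For $s\in(0,1)$ and $p=\infty$, the definition and Fubini's theorem give $\varphi(h)\le[u]_{W^{s,\infty}(\Rn)}|h|^s$ for a.e.\ $h$. By \eqref{eq:sub}, $\varphi(y)\le[u]_{W^{s,\infty}(\Rn)}(|h|^s+|y-h|^s)$ for a.e.\ $h$, and we let $h\to0$.
\end{proof}

The higher-order estimate follows in the usual way.

\begin{proof}[Proof of Theorem~\ref{thm:taylor}]
The case $k=0$ is Theorem~\ref{thm:main}. For $k\ge1$ and smooth $u$, Taylor's formula reads
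\[
u(x+y)-P_ku(x,y)=\sum_{|\alpha|=k}\frac{y^\alpha}{\alpha!}\int_0^1k(1-t)^{k-1}\big(D^\alpha u(x+ty)-D^\alpha u(x)\big)\diff t .
\]
For fixed $y$, both sides depend continuously on $u$ as maps from $W^{k,1}_{\rm loc}(\Rn)$ to $L^1_{\rm loc}(\Rn)$. So the identity holds for a.e.\ $x$ whenever $u\in W^{k,p}(\Rn)$. By Minkowski's inequality and Theorem~\ref{thm:main}, each integral has $L^p$ norm at most $C_n[D^\alpha u]_{W^{s,p}(\Rn)}|y|^s$. Finally,
\[
\sum_{|\alpha|=k}\frac{|y^\alpha|}{\alpha!}=\frac{(|y_1|+\dots+|y_n|)^k}{k!}\le\frac{n^{k/2}}{k!}|y|^k .\qedhere
\]
\end{proof}

\section{Comments and open problems}\label{sec:comments}

\begin{enumerate}
\item The proof of \eqref{eq:fine} uses only that $\varphi:\Rn\to[0,\infty)$ is measurable and subadditive, and it works for every exponent $p>0$ in the integral $\int\varphi^p\diff\mu$. It therefore applies to vector-valued functions, and to Besov seminorms whose inner and outer exponents differ.

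\item The inequality $\mu(E_t)\ge\mu(H_t)$ holds, with the same proof, for $\diff\mu=J(|h|)\diff h$ and any nonincreasing $J:(0,\infty)\to[0,\infty)$. For $p\in[1,\infty)$, $u\in L^p(\Rn)$ and $y\ne0$, integration over the levels then gives
\[
\|u(\cdot+y)-u\|_{L^p(\Rn)}^p\int_\Rn\min\Big\{1,\frac{|h_1|}{|y|}\Big\}^pJ(|h|)\diff h
\le2^{p+1}\int_\Rn\|u(\cdot+h)-u\|_{L^p(\Rn)}^pJ(|h|)\diff h .
\]

\item The growth of the constant with $n$ is an effect of the normalisation. If the seminorm is multiplied by $(p/A)^{1/p}$, Theorem~\ref{thm:best} places the best constant in $[1/\pi,2]$ for all $n\ge1$, $s\in(0,1)$ and $p\in[1,\infty)$. We do not determine its exact value.
\end{enumerate}

\end{document}
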